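\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\M}{\mathfrak M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathfrak R}
\newcommand{\Lap}{\Delta_g}
\newcommand{\ls}{\lambda_\sharp}
\newcommand{\eps}{\varepsilon}

\title{Ground states of Schr\"odinger operators on compact manifolds: two-point estimates, rigidity and optimal thresholds in terms of curvature and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact Riemannian manifold, constant potentials minimize the ground state energy under an $\mathrm L^p$ constraint, as long as the norm stays below a threshold. For an explicit range of $p$, we find the best threshold in terms of the dimension $d$, a diameter bound $D$ and a lower Ricci bound of any sign. It is $(p-1)/2$ times Kr\"oger's one-dimensional eigenvalue. For nonnegative Ricci curvature it equals $(p-1)\,\pi^2/(2D^2)$ if $p\ge(3d-1)/4$. This formula extends to all $p>d/2$ in large dimensions, and does not when $d\le4$. The optimal logarithmic Sobolev and Beckner constants are obtained for all values of the geometric parameters.

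\medskip\noindent{\bf R\'esum\'e.} Nous d\'eterminons, pour un intervalle explicite d'exposants, le meilleur seuil en de\c c\`a duquel les potentiels constants minimisent l'\'energie fondamentale sur une vari\'et\'e compacte, en fonction de la dimension, du diam\`etre et d'un minorant de la courbure de Ricci.
\end{abstract}

\section{Spectral estimates on compact manifolds: known results}\label{Sec:Known}

Let us first recall what is known. Throughout, $(\M,g)$ is a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge2$. Its Ricci tensor is $\Ric$, and $\lambda_1$ is the first positive eigenvalue of $-\Lap$. Norms are taken with respect to the \emph{probability} measure $d\sigma=dv_g/\mathrm{vol}_g(\M)$, which removes the factor $\kappa$ of \cite{DELL}. We set $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ if $d=2$. For finite $q\in[1,2^*]$, let $\Lambda=\Lambda(q)$ be the largest constant such that
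\begin{equation}\label{Interp}
\|\nabla u\|_2^2\ge\frac\Lambda{q-2}\,\big(\|u\|_q^2-\|u\|_2^2\big)\quad\forall\,u\in\mathrm H^1(\M)\,.
\end{equation}
If $q=2$, the right-hand side is understood as $\frac\Lambda2\int_\M u^2\log(u^2/\|u\|_2^2)\,d\sigma$. Linearizing at $u=1$ shows that $\Lambda\le\lambda_1$. Whenever $q>2$, we write $p=q/(q-2)$.

Dolbeault, Esteban, Laptev and Loss \cite{DELL}, following the study of the sphere in \cite{DELa}, proved the estimate $|\lambda_1(-\Lap-V)|\le\alpha(\|V\|_p)$ for $V\ge0$ and $p>d/2$. Here $\alpha(\mu)=\mu$ exactly when $\mu\le\frac{p-1}2\,\Lambda$. They assume that a constant $\Lambda_\star$ is positive, and then $\Lambda\ge\Lambda_\star$. This constant, introduced in \cite{DELo}, is the infimum over $\mathrm H^2(\M)$ of a nonlinear functional involving $\Ric$. Now let $k\in\R$ and $D>0$ be such that
\begin{equation}\label{CDD}
\Ric\ge(d-1)\,k\,g\,,\qquad\mathrm{diam}(\M)\le D\,,\qquad k\,D^2<\pi^2\,.
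\end{equation}
Every $\M$ satisfies \eqref{CDD} for some $k$ and $D$. The explicit bound given by this approach, which for $q>2$ goes back to \cite{BV,LV}, is
\[
\Lambda\ge(1-\theta)\,\lambda_1+\theta\,d\,k\,,\qquad\theta=\frac{(d-1)^2\,(q-1)}{d\,(d+2)+q-1}\,.
\]
See \cite{CWW} for recent refinements on K\"ahler manifolds. If $k=0$ and $q\ge2$, the bound loses a factor $1-\theta\le4d/(d+1)^2$, which vanishes at $q=2^*$. If $k<0$, it can be negative.

The corresponding linear problem is completely solved. Let $\mathsf s$ solve $\mathsf s''+k\,\mathsf s=0$ with $\mathsf s(0)=0$ and $\mathsf s'(0)=1$, and set
\[
n=d-1\,,\qquad\mathsf c=\mathsf s'\,,\qquad S=\mathsf c/\mathsf s\,,\qquad T=k\,\mathsf s/\mathsf c\,.
\]
Let $\ls=\ls(k,d,D)>0$ be the lowest eigenvalue of
\begin{equation}\label{Model}
w''-n\,T\,w'+\lambda\,w=0\quad\mbox{on}\quad(0,D/2)\,,\qquad w(0)=w'(D/2)=0\,,
\end{equation}
and let $w_\sharp>0$ be its eigenfunction. Then $\ls$ is the infimum of $\lambda_1$ over all manifolds satisfying \eqref{CDD}: see \cite{Kr,CW,BQ}, and \cite{AC} for a proof together with examples showing sharpness. For $k=0$, this is the Zhong--Yang constant $\ls=\pi^2/D^2$ \cite{ZY}.

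For $\Lambda$, Cavalletti and Mondino \cite{CM} obtained a lower bound under \eqref{CDD} in the form of an infimum over one-dimensional densities. They identify it for $k>0$ and maximal diameter, and state its evaluation in general as an open problem for $q=2$. Estimates for $q=2$ with non-optimal constants can be found in \cite{Le,Ca}.

The purpose of this note is to show that, in a wide range of exponents, \emph{the optimal lower bound on $\Lambda$ under \eqref{CDD} is $\ls$}. The main results, Theorems~\ref{Thm:V} and~\ref{Thm:W}, are the resulting spectral estimates.

\section{A rigidity result based on a two-point estimate}\label{Sec:Rigidity}

Consider the equation
\begin{equation}\label{Eqn}
-\,\Lap u+\frac\lambda{q-2}\,\big(u-u^{q-1}\big)=0\,,
\end{equation}
which reads $-\Lap u=\lambda\,u\log u$ if $q=2$. Let us define
\[
\Theta:=\sup_{0<s\le D/2}\;\frac3{w_\sharp(s)^3}\int_0^sS\,w_\sharp^3\quad\mbox{and}\quad p_\sharp:=\frac{1+(d-1)\,\Theta}2\,.
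\]
These numbers are finite and depend only on $d$ and $kD^2$. In the limit case $kD^2=\pi^2$ one has $w_\sharp=\mathsf s$, $\ls=d\,k$ and $p_\sharp=d/2$, which are the values of \cite{BV}.

\begin{thm}\label{Thm:Rigidity}
Assume \eqref{CDD} and let $0<\lambda<\ls$. Suppose that $q\in[1,2]$, or that $q>2$ and one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $p\ge p_\sharp$,
\item[\rm(b)] $k\ge0$ and $p\ge(5d-2)/6$.
\end{itemize}
Then $u=1$ is the only positive $C^2$ solution of \eqref{Eqn}.
\end{thm}

We use the modulus of continuity method of Andrews and Clutterbuck \cite{AC}, an analytic counterpart of the coupling method of \cite{CW}. See \cite{AX} for another use of it in semilinear equations. The additional idea here is to move the two points at different speeds, tuned so that the term $u^{q-1}$ cancels.

\begin{lem}\label{Lem:TwoPoint}
Let $\psi\in C^2(\M)$, and let $\omega\in C^2([0,D/2])$ satisfy $\omega'>0$. Assume that $\psi(y)-\psi(x)-2\,\omega\big(\frac12\,\mathrm{dist}(x,y)\big)$ is maximal at a pair $(x,y)$ with $s:=\frac12\,\mathrm{dist}(x,y)>0$. Then $|\nabla\psi(x)|=|\nabla\psi(y)|=\omega'(s)$ and, for any $t\in\R$,
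\[
(1-t)^2\,\Lap\psi(y)-(1+t)^2\,\Lap\psi(x)\le2\,\omega''(s)+2\,n\,\big(t^2\,S(s)-T(s)\big)\,\omega'(s)\,.
\]
\end{lem}

\begin{proof}
Extend $\omega$ beyond $D/2$ as an increasing $C^2$ function. Let $\Gamma:[-s,s]\to\M$ be a minimizing geodesic from $x$ to $y$. Consider a smooth variation of $\Gamma$, with end points $x_h$, $y_h$ and length $L_h$. Since $L_h\ge\mathrm{dist}(x_h,y_h)$, the function $h\mapsto\psi(y_h)-\psi(x_h)-2\,\omega(L_h/2)$ is maximal at $h=0$. The first variation gives $\nabla\psi(x)=\omega'(s)\,\dot\Gamma(-s)$ and $\nabla\psi(y)=\omega'(s)\,\dot\Gamma(s)$.

Let $e_1,\dots,e_d$ be a parallel orthonormal frame along $\Gamma$ with $e_d=\dot\Gamma$, and let $\psi_{ii}$ be the diagonal entries of the Hessian in this frame. The choice $y_h=\Gamma(s+(1-t)h)$, $x_h=\Gamma(-s-(1+t)h)$ has $L_h=2s+2h$ and gives
\[
(1-t)^2\,\psi_{dd}(y)-(1+t)^2\,\psi_{dd}(x)\le2\,\omega''(s)\,.
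\]
For $i\le n$, use the variation $\exp_\Gamma(h\,\chi\,e_i)$ with $\chi=\mathsf c/\mathsf c(s)-t\,\mathsf s/\mathsf s(s)$. We have $\chi(\pm s)=1\mp t$ and $\chi'(\pm s)=\mp\,T(s)-t\,S(s)$. The first variations of length vanish, and the second variations add up to
\[
\int_{-s}^s\big(n\,\chi'^2-\chi^2\,\Ric(\dot\Gamma,\dot\Gamma)\big)\le n\,\big[\chi\,\chi'\big]_{-s}^s=2\,n\,\big(t^2\,S(s)-T(s)\big)\,.
\]
Hence $\sum_{i\le n}\big[(1-t)^2\,\psi_{ii}(y)-(1+t)^2\,\psi_{ii}(x)\big]\le2\,n\,(t^2S-T)\,\omega'$. Adding the two inequalities completes the proof.
\end{proof}

Next we construct barriers. Fix $\lambda'\in(\lambda,\ls)$. Let $w$ solve $w''-n\,T\,w'+\lambda'\,w=0$ with $w(0)=0$ and $w'(0)=1$, and set $r=w'/w$. By Sturm's comparison theorem, $w'>0$ on $[0,D/2]$ and $r\ge w_\sharp'/w_\sharp$. Moreover
\begin{equation}\label{Riccati}
r'=-\,r^2+n\,T\,r-\lambda'\,.
\end{equation}
We say that $(\omega_a)_{a\ge0}\subset C^2([0,D/2])$ is a \emph{sliding family} if it has the following properties:
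\begin{itemize}
\item $\omega_0=0$, $\omega_a(0)=0$, $\omega_a'>0$ for $a>0$, and $\omega_a$ is nondecreasing in $a$;
\item $|\omega_a(s)-\omega_{a'}(s)|\le C\,|a-a'|\,s$ and $\omega_a'\le C$, when $a$ and $a'$ stay in a bounded set;
\item $\inf_{s>0}\omega_a(s)/s\to\infty$ as $a\to\infty$.
\end{itemize}
For instance, $\omega_a=a\,w$ is a sliding family.

\begin{lem}\label{Lem:Barrier}
Let $N=2p-1$ and assume {\rm(a)} or {\rm(b)}. There is a sliding family whose members satisfy, with $t=\tanh\omega$,
\begin{equation}\label{Super}
\omega''+n\,(t^2\,S-T)\,\omega'-(N-1)\,t\,\omega'^2+\lambda'\,t\le0\quad\mbox{on}\quad(0,D/2]\,.
\end{equation}
\end{lem}

\begin{proof}
Let $G(s,\tau)\ge1$ be a smooth function on $[0,D/2]\times[0,1]$ with $G(s,0)=1$. With $\tau=t^2$, we solve
\[
\omega'=r\,t\,G(s,\tau)\,.
\]
In terms of $E=\sinh\omega/w$, this equation is $E'=r\,(G-1)\,E$, and we impose $E(0)=a$. Since $r\,\tau=w\,w'E^2/(1+w^2E^2)$, the right-hand side is smooth up to $s=0$. There is no blow-up, because $G$ is bounded and $r$ is bounded away from $s=0$. The solution $E_a$ is smooth in $(s,a)$ and increasing in $a$, and $E_a\ge a$. Hence $\omega_a=\operatorname{arsinh}(w\,E_a)$ is a sliding family.

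Let $a>0$. Using \eqref{Riccati} and $t'=(1-\tau)\,r\,t\,G$, we find that the left-hand side of \eqref{Super} is $\omega'\,\mathcal R$, where
\[
\mathcal R=r\,(G-1)+\frac{\partial_sG}G+2\,\tau\,(1-\tau)\,r\,\partial_\tau G+n\,\tau\,S-N\,\tau\,r\,G-\frac{\lambda'}r\,\Big(1-\frac1G\Big)\,.
\]
It remains to choose $G$ so that $\mathcal R\le0$.

\smallskip\noindent\emph{Case} (a). The function $I=w^{-3}\int_0^sS\,w^3$ is smooth on $[0,D/2]$ and solves $I'=S-3\,r\,I$. Since $r\ge w_\sharp'/w_\sharp$, we have $0\le3\,I\le\Theta\le N/n$. Thus $\gamma:=N/3-n\,I$ takes values in $[0,N/3]$ and satisfies $\gamma'+n\,S=(N-3\gamma)\,r$. Take $G=e^{\tau\gamma(s)}$. We discard the last term of $\mathcal R$ and use $G-1\le\tau\,\gamma\,G$ to get
\[
\mathcal R\le\tau\,\big[\gamma'+n\,S-(N-3\gamma)\,r\,G\big]=\tau\,(N-3\gamma)\,r\,(1-G)\le0\,.
\]

\noindent\emph{Case} (b). Here $N\ge5n/3$. Take $G=1+n\,\tau/6$, so that
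\[
\mathcal R\le\frac{n\,\tau}{6\,r}\,\Big[3\,r^2+6\,S\,r-10\,G\,r^2-\frac{\lambda'}G\Big]\,.
\]
Write $r=\sqrt{\lambda'}\cot\vartheta$ with $\vartheta\in(0,\pi/2)$ and $\vartheta(0_+)=0$. Then \eqref{Riccati} becomes
\begin{equation}\label{Prufer}
\vartheta'=\sqrt{\lambda'}-n\,T\sin\vartheta\cos\vartheta\,.
\end{equation}
As $k\ge0$, we get $\vartheta\le\sqrt{\lambda'}\,s$ and $S\le1/s\le\sqrt{\lambda'}/\vartheta$. The Cusa--Huygens inequality $3\sin\vartheta\le\vartheta\,(2+\cos\vartheta)$ gives $3\,S\le r+2\sqrt{r^2+\lambda'}$. Therefore
\[
6\,S\,r\le2\,r^2+4\,G\,r^2+\frac{r^2+\lambda'}G\le(3+4\,G)\,r^2+\frac{\lambda'}G\,,
\]
and $\mathcal R\le n\,\tau\,r\,(1-G)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Rigidity}]
Assume that $u$ is a nonconstant positive solution.

If $q>2$, let $\psi=\frac{q-2}2\log u$ and take the family of Lemma~\ref{Lem:Barrier}. Equation~\eqref{Eqn} becomes
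\begin{equation}\label{PsiPlus}
\Lap\psi=\frac\lambda2\,\big(1-e^{2\psi}\big)-\frac{N-1}2\,|\nabla\psi|^2\,.
\end{equation}
If $q\le2$, let $\psi=(u^{2-q}-1)/(2-q)$, or $\psi=\log u$ if $q=2$, and take $\omega_a=a\,w$. In that case
\begin{equation}\label{PsiMinus}
\Lap\psi=-\,\lambda\,\psi-(q-1)\,u^{q-2}\,|\nabla\psi|^2\,.
\end{equation}

Set $\xi=\frac12\,(\psi(y)-\psi(x))$ and $s=\frac12\,\mathrm{dist}(x,y)$, so that $\xi\le\|\nabla\psi\|_\infty\,s$. For $\eta\ge0$, let $a(\eta)$ be the smallest $a\ge0$ such that $\xi\le\omega_a(s)+\eta$ on $\M\times\M$. Then $0<a(0)<\infty$, and $a(\eta)\uparrow a(0)$ as $\eta\downarrow0$. For small $\eta>0$, let $\omega=\omega_{a(\eta)}$. By compactness, there is a pair $(x,y)$ at which $\xi=\omega(s)+\eta$, and necessarily $s>0$. At this pair,
\[
\eta\le\omega_{a(0)}(s)-\omega_{a(\eta)}(s)\le C\,\big(a(0)-a(\eta)\big)\,s\,,
\]
so that $\eta/s\to0$ as $\eta\to0$. We shall prove that $c\,s\le C\,\eta$ for some positive constants independent of $\eta$, which is a contradiction.

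If $q\in[1,2]$, we have $(q-1)\,u(y)^{q-2}\le(q-1)\,u(x)^{q-2}$ because $u(y)>u(x)$. Lemma~\ref{Lem:TwoPoint} with $t=0$ and \eqref{PsiMinus} give
\[
0\le\omega''-n\,T\,\omega'+\lambda\,\xi=\lambda\,\eta-(\lambda'-\lambda)\,\omega(s)\le\lambda\,\eta-c\,s\,.
\]

If $q>2$, choose $t=\tanh\xi$. Then $(1-t)\,e^{\psi(y)}=(1+t)\,e^{\psi(x)}$, so the exponential terms of \eqref{PsiPlus} cancel in Lemma~\ref{Lem:TwoPoint}. What remains is
\[
0\le\omega''+n\,(t^2\,S-T)\,\omega'-(N-1)\,t\,\omega'^2+\lambda\,t\,.
\]
Inequality \eqref{Super} holds with $\bar t=\tanh\omega(s)$ in place of $t$. We have $0\le t-\bar t\le\eta$ and $\bar t\ge c\,s$, and $t\,S$ is bounded since $t\le\|\nabla\psi\|_\infty\,s$. Subtracting, we obtain
\[
0\le2\,n\,t\,S\,\omega'\,\eta+\lambda\,\eta-(\lambda'-\lambda)\,\bar t\le C\,\eta-c\,s\,.\qedhere
\]
\end{proof}

For $k\le0$, condition (a) can be checked with the bound
\begin{equation}\label{ThetaBound}
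\Theta\le2+\tfrac32\,\sqrt{|k|}\,D+\tfrac32\,\log\frac{\pi^2+d\,|k|\,D^2}4\,.
\end{equation}
Indeed, \eqref{Prufer} written for $w_\sharp$ shows that $\ls\le\pi^2/D^2$. The function $\rho=w_\sharp'/(S\,w_\sharp)$ satisfies $\rho(0)=1$ and $\rho'=S\rho\,(1-\rho)-(\ls-d\,k\,\rho)/S$. It follows that $0\le\rho\le1$ and $\rho'\ge-\,s/s_0^2$, where $s_0^{-2}=\pi^2/D^2+d\,|k|$. Hence $S\,w_\sharp^3\le2\,w_\sharp^2\,w_\sharp'$ on $(0,s_0)$. On $(s_0,D/2)$, we use the monotonicity of $w_\sharp$ and $S\le1/s+\sqrt{|k|}$, and \eqref{ThetaBound} follows.

\section{Optimal interpolation inequalities}\label{Sec:Interpolation}

For $k=0$, the range of exponents in \eqref{Interp} can be enlarged. We say that $p>d/2$ is \emph{admissible} if it satisfies (a), (b) or one of the conditions
\begin{itemize}
\item[(c)] $k=0$ and $p\ge(3d-1)/4$,
\item[(d)] $k=0$ and $d\ge d_0$,
\end{itemize}
where $d_0$ is an absolute constant given by the proof below.

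\begin{thm}\label{Thm:Inequality}
Assume \eqref{CDD}. If $q\in[1,2]$, or if $q>2$ and $p$ is admissible, then $\Lambda(q)\ge\ls$. No larger constant is valid for all manifolds satisfying \eqref{CDD}. In case {\rm(d)}, the result also holds for $q=2^*$.
\end{thm}

We shall use the classical inequality (see \cite[Section 6.2]{BGL})
\begin{equation}\label{Tight}
\|u\|_q^2\le\bar u^2+(q-1)\,\|u-\bar u\|_q^2\,,\qquad q\ge2\,,
\end{equation}
which holds on any probability space, $\bar u$ being the mean of $u$. We also need a reduction to one dimension. It uses localization as in \cite{CM,Ca}.

\begin{lem}\label{Lem:Needle}
Assume \eqref{CDD} with $k=0$, and let $q>2$. Suppose that \eqref{Interp} holds with a constant $\lambda>0$ on every interval $[a,R]$ with $0<a<R\le a+D$, equipped with the probability measure proportional to $x^n\,dx$. Then it holds on $\M$ with the same constant.
\end{lem}

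\begin{proof}
Let $u$ be smooth with $\|u\|_q=1$, and let $\alpha=\lambda/(q-2)$. We must show that $\|\nabla u\|_2^2+\alpha\,\|u\|_2^2\ge\alpha$.

By Klartag's theorem \cite[Theorem 1.2]{Kl}, $\sigma$ is a mixture of probability measures $\nu$ such that $\int|u|^q\,d\nu=1$. Each $\nu$ is either a Dirac mass, or is carried by a minimizing geodesic and has a density $J$ with $J^{1/n}$ concave. As $|\nabla u|\ge|u'|$ along a geodesic, it is enough to prove that $\int(u'^2+\alpha\,u^2)\,d\nu\ge\alpha$ for such measures.

Consider the class of all these measures on a given segment, under the constraint $\int(|u|^q-1)\,d\nu\ge0$. By the theorem of Fradelizi and Gu\'edon \cite{FG}, a continuous linear functional attains its minimum over this class at a Dirac mass, or at a measure for which $J^{1/n}$ is affine on its support. The claim is trivial for a Dirac mass. The other measures are, up to translations and reflections, those of the statement and their limits as $a\to0$ or $a\to\infty$.
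\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Inequality}]
Optimality follows from $\Lambda\le\lambda_1$ and $\inf\lambda_1=\ls$.

\smallskip\noindent\emph{Step 1: cases {\rm(a)} and {\rm(b)}.} Let $0<\lambda<\ls$. Since $q<2^*$, the quotient $\big(\|\nabla u\|_2^2+\frac\lambda{q-2}\,\|u\|_2^2\big)/\|u\|_q^2$ has a smooth positive minimizer. A multiple of it solves \eqref{Eqn}, so it is constant by Theorem~\ref{Thm:Rigidity}. This means that $\Lambda\ge\lambda$.

\smallskip\noindent\emph{Step 2: $q\in[1,2]$.} Since $p_\sharp$ is finite, we can let $q\downarrow2$ in Step 1 and get $\Lambda(2)\ge\ls$. For $1<q<2$ we follow Beckner \cite{Be}. By Gross' theorem \cite{Gr}, $\|e^{t\Lap}u\|_2\le\|u\|_q$ if $e^{-2\ls t}=q-1$. The function $\ell\mapsto(1-e^{-2\ell t})/\ell$ is decreasing and $\lambda_1\ge\ls$, so the spectral theorem gives
\[
\|u\|_2^2-\|u\|_q^2\le\|u\|_2^2-\|e^{t\Lap}u\|_2^2\le\frac{2-q}{\ls}\,\|\nabla u\|_2^2\,.
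\]
The case $q=1$ follows by continuity.

\smallskip\noindent\emph{Step 3: case {\rm(c)}.} By scaling, we take $D=\pi$. Let $\eps=q-2$, and suppose that the inequality of Lemma~\ref{Lem:Needle} fails on $[a,R]$ for some $\lambda<1$. Minimizing as in Step 1, we obtain a nonconstant positive solution of
\[
u''+b\,u'+\frac\lambda\eps\,\big(u^{1+\eps}-u\big)=0\,,\qquad b=\frac nx\,,
\]
with Neumann conditions. Restrict it to the interval between two consecutive zeros of $u'$, and dilate this interval to length $\pi$. This does not decrease $a$ and does not increase $\lambda$. We may thus assume that $R=a+\pi$ and that $y=u'/u$ vanishes at the end points only. It satisfies
\begin{equation}\label{Yeq}
y'+y^2+b\,y=\frac\lambda\eps\,(1-u^\eps)\,,\qquad y''+(b+2\,y)\,y'+(b'+\lambda\,u^\eps)\,y=0\,.
\end{equation}
For $m\in\R$, let $z=y\,u^m\,x^{n/2}$ and $h=b/2+m\,y$. Since $b'=-\,b^2/n$, the second equation gives
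\begin{equation}\label{Zeq}
z''=\Big[h^2+\frac{b^2}{2\,n}-\lambda\,u^\eps+(3\,m-2)\,y'\Big]\,z\,.
\end{equation}
This is a pointwise version of the integral identities of \cite{BV,LV}. With $m=(2-\eps)/3$, the first equation in \eqref{Yeq} turns it into $z''=(Q-\lambda)\,z$, where
\[
Q=h^2+\frac{b^2}{2\,n}+\eps\,y\,(b+y)=\frac{n+2}{4\,n}\,b^2+\frac{2\,(1+\eps)}3\,b\,y+\frac{(1+\eps)\,(4+\eps)}9\,y^2\,.
\]
Multiply by $z$ and integrate. Wirtinger's inequality $\int z'^2\ge\int z^2$ yields
\begin{equation}\label{Neg}
\int_a^RQ\,z^2\,dx<0\,.
\end{equation}
But $Q$ is a nonnegative quadratic form in $(b,y)$ if $4\,n\,(1+\eps)\le(n+2)\,(4+\eps)$. This condition is $\eps\le8/(3d-5)$, that is, $p\ge(3d-1)/4$. Case (c) follows.

\smallskip\noindent\emph{Step 4: case {\rm(d)}.} By Step 3, we may assume that $2/d\le\eps\le4/(d-2)\le1$. Here $C$ and $c$ denote positive absolute constants. We show that the inequality of Lemma~\ref{Lem:Needle} holds on $[a,R]$ for all $\lambda<1$ if $d$ is large.

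\smallskip\emph{Assume that $a\le1$}, so that $R\le1+\pi$. Given any $u$, regard $v=u-u(R)$ as a radial function on $\R^d$, constant for $|x|\le a$ and zero for $|x|\ge R$. The optimal Sobolev constant in $\R^d$ is $\frac14\,d\,(d-2)\,|\mathbb S^d|^{2/d}$, and the shell $a\le|x|\le R$ has volume at most $|\mathbb S^d|\,R^d$. In normalized norms on $[a,R]$, this gives $\|v\|_{2^*}^2\le\frac{4R^2}{d\,(d-2)}\,\|u'\|_2^2$. By \eqref{Tight}, for $d$ large,
\[
\|u\|_q^2-\|u\|_2^2\le4\,(q-1)\,\|v\|_{2^*}^2\le\frac C{d^2}\,\|u'\|_2^2\le\eps\,\|u'\|_2^2\,.
\]

\emph{Assume now that $a\ge1$} and that the inequality fails. Take $u$ as in Step 3. If $y>0$, then $Q>0$, so \eqref{Neg} forces $y<0$. Let $Y=\max|y|$ and $\beta=n/a\le n$. Notice that $\beta/(1+\pi)\le b\le\beta$.

We first bound $\beta$ and $Y$. Integrating the equation against $x^n$ shows that $u$ takes the value $1$, hence $|\log u|\le\pi\,Y$. At a point where $y=-Y$, \eqref{Yeq} gives $Y^2-b\,Y\le|\log u|\le\pi\,Y$. Thus $Y\le\beta+\pi$. It follows that $\eps\,|\log u|\le C\,(\beta+1)/n\le C$, and so $u^\eps\le1+C\,(\beta+1)/n$. Now use \eqref{Zeq} with $m=2/3$ and Wirtinger's inequality:
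\[
1+\frac{\beta^2}{2\,n\,(1+\pi)^2}\le\max u^\eps\le1+C\,\frac{\beta+1}n\,.
\]
Therefore $\beta\le C$ and $Y\le C$.

The second equation in \eqref{Yeq} now has bounded coefficients. Since $y'$ vanishes somewhere, Gronwall's lemma gives $|y'|\le C\,Y$. Return to $m=(2-\eps)/3\in[\frac13,\frac23]$. The logarithmic derivative of $z/y$ is $h$, which is bounded. Hence \eqref{Neg} and $Q\ge h^2-\eps\,\beta\,Y$ imply that $\int h^2y^2\,dx\le C\,\beta\,Y^3/n$. We also have $0\le\beta-b\le\pi\beta^2/n\le C\beta/n$. Altogether,
\[
X:=\int_a^R\Big(\frac\beta2-m\,|y|\Big)^2\,y^2\,dx\le\frac Cn\,(\beta^2+Y^2)\,Y^2\,.
\]
On the other hand, $|y|$ takes all values in $[0,Y]$ and $|y'|\le C\,Y$, so that
\[
X\ge\frac1{C\,Y}\int_0^Y\Big(\frac\beta2-m\,t\Big)^2\,t^2\,dt\ge c\,(\beta^2+Y^2)\,Y^2\,.
\]
The last inequality holds because $(A,B)\mapsto\int_0^1(A-B\,t)^2\,t^2\,dt$ is positive definite. Hence $n\le C$, which is false for $d$ large.
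\end{proof}

A restriction on $p$ is necessary in low dimensions.

\begin{prop}\label{Prop:Failure}
Let $d\in\{2,3,4\}$ and $D>0$. For every $p>d/2$ close enough to $d/2$, there is a manifold satisfying \eqref{CDD} with $k=0$ on which $\Lambda<\pi^2/D^2$.
\end{prop}

\begin{proof}
Consider smooth convex hypersurfaces of $\R^{d+1}$ that approximate the boundary of the thin cone $\{(x_0,x'):|x'|\le\delta\,x_0\le\delta\,D\}$, rescaled to have intrinsic diameter $D$. They satisfy $\Ric\ge0$. As $\delta\to0$, the law of $x_0$ under $\sigma$ converges to $d\,D^{-d}x^{d-1}dx$ on $[0,D]$, while $|\nabla f(x_0)|\le|f'(x_0)|$. So the infimum of $\Lambda$ is at most
\[
\mathcal Q_q[f]=\frac{(q-2)\,\|\nabla f\|_2^2}{\|f\|_q^2-\|f\|_2^2}
\]
for any smooth nonconstant radial $f$ on the ball of radius $D$ in $\R^d$, with normalized norms. Take $D=1$.

If $d\ge3$, concentrating Aubin--Talenti functions make $\mathcal Q_{2^*}$ arbitrarily close to $d\,(|\mathbb S^d|/|B^d|)^{2/d}$, where $B^d$ is the unit ball. This number is $3\,(3\pi/2)^{2/3}<8.5$ for $d=3$, and $16/\sqrt3<9.3$ for $d=4$. Both are smaller than $\pi^2$, and $\mathcal Q_q[f]$ is continuous in $q$.

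If $d=2$, then
\[
\lim_{q\to\infty}\mathcal Q_q\Big[1+\frac\phi q\Big]=\frac{\|\nabla\phi\|_2^2}{2\,\big(\log\overline{e^\phi}-\bar\phi\big)}\,.
\]
For $\phi=-\,2\log(\eta^2+|x|^2)$, the right-hand side tends to $8<\pi^2$ as $\eta\to0$.
\end{proof}

\section{Ground state estimates with optimal thresholds}\label{Sec:Spectral}

We now turn to Schr\"odinger operators, using the duality argument of \cite{DELa,DELL}. Let $p>d/2$ and $q=2p/(p-1)$. H\"older's inequality $\int V\,u^2\,d\sigma\le\|V\|_p\,\|u\|_q^2$ is an equality when $V$ is proportional to $|u|^{q-2}$. Hence
\[
\sup_{V\ge0,\ \|V\|_p=\mu}|\lambda_1(-\Lap-V)|=\alpha(\mu):=\sup_{u\ne0}\frac{\mu\,\|u\|_q^2-\|\nabla u\|_2^2}{\|u\|_2^2}\,.
\]
The function $\alpha$ is convex and increasing, and $\alpha(\mu)\ge\mu$. Equality holds if and only if $(q-2)\,\mu\le\Lambda$. By \eqref{Tight} and the Sobolev--Poincar\'e inequality, $\Lambda>0$ on every $\M$.

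The behaviour for large $\mu$ does not require a curvature assumption either. Let $\mathsf K_{q,d}$ be the infimum of $\int_{\R^d}(|\nabla v|^2+v^2)\,dx$ under the constraint $\int_{\R^d}|v|^q\,dx=1$. Take a finite partition $\sum_i\chi_i^2=1$, subordinate to charts in which $g$ is $\delta$-close to the Euclidean metric. For large $A$, the IMS localization formula and scaling give
\[
\|\nabla u\|_2^2+A\,\|u\|_2^2\ge(1-C\,\delta)\,\mathsf K_{q,d}\,\mathrm{vol}_g(\M)^{-\frac1p}\,(A-C_\delta)^{1-\frac d{2p}}\,\sum_i\|\chi_i\,u\|_q^2\,.
\]
The last sum is at least $\|u\|_q^2$, by the triangle inequality in $\mathrm L^{q/2}$. Test functions concentrating in one chart show that this estimate is asymptotically sharp. This determines the asymptotics of $\alpha$.

These arguments are standard. Combined with Theorem~\ref{Thm:Inequality}, they give the first main result.

\begin{thm}\label{Thm:V}
Let $\M$ be any compact connected manifold without boundary, $d\ge2$ and $p>d/2$. For any nonnegative $V\in\mathrm L^p(\M)$,
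\[
|\lambda_1(-\Lap-V)|\le\alpha\big(\|V\|_p\big)\,.
\]
We have $\alpha(\mu)=\mu$ on a nontrivial interval, and $\alpha(\mu)^{p-\frac d2}\sim\mathsf K_{q,d}^{-p}\,\mathrm{vol}_g(\M)\,\mu^p$ as $\mu\to\infty$. If \eqref{CDD} holds and $p$ is admissible, then
\begin{equation}\label{Main}
|\lambda_1(-\Lap-V)|\le\|V\|_p\quad\mbox{whenever}\quad\|V\|_p\le\frac{p-1}2\,\ls(k,d,D)\,,
\end{equation}
with equality for constant potentials. For any larger threshold, \eqref{Main} fails on some manifold satisfying \eqref{CDD}.
\end{thm}

In particular, if $\Ric\ge0$, the optimal threshold is $\frac{(p-1)\,\pi^2}{2\,D^2}$ for all $p\ge(3d-1)/4$, and for all $p>d/2$ if $d\ge d_0$. On an individual manifold, the bound $\Lambda\ge\Lambda_\star$ of \cite{DELL} remains available and may be the better one, since it uses more information than \eqref{CDD}.

\medskip
For a positive potential $W$ and $p\ge1$, let $q=2p/(p+1)\in[1,2)$. H\"older's inequality gives $\int W\,u^2\,d\sigma\ge\|W^{-1}\|_p^{-1}\,\|u\|_q^2$, with equality if $W$ is proportional to $|u|^{q-2}$. For $q=2$, it is replaced by Young's inequality
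\[
\int f\,u^2\,d\sigma\le\int u^2\log u^2\,d\sigma+\log\int e^f\,d\sigma\,,\qquad\|u\|_2=1\,.
\]
Theorem~\ref{Thm:Inequality} then gives the second main result, in which $k$ and $D$ are not restricted beyond \eqref{CDD}.

\begin{thm}\label{Thm:W}
Assume \eqref{CDD}. For any $p\ge1$ and any positive potential $W$ with $W^{-1}\in\mathrm L^p(\M)$,
\[
\lambda_1(-\Lap+W)\ge\|W^{-1}\|_p^{-1}\quad\mbox{whenever}\quad\|W^{-1}\|_p^{-1}\le\frac{p+1}2\,\ls\,.
\]
For any bounded potential $V$,
\[
\lambda_1(-\Lap-V)\ge-\,\frac{\ls}2\,\log\int_\M e^{2V/\ls}\,d\sigma\,.
\]
In neither statement can $\ls$ be replaced by a larger constant valid for all manifolds satisfying \eqref{CDD}.
\end{thm}

Optimality follows by testing with $u=1+\eta\,\varphi$ for small $\eta$, where $\varphi$ is a first nonconstant eigenfunction on a manifold with $\lambda_1$ close to $\ls$. One takes the potential that gives equality in H\"older's or Young's inequality.

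\medskip
One would like \eqref{Main} to hold for all $p>d/2$. For $k=0$, this is true if $d\ge d_0$, and false if $d\le4$ by Proposition~\ref{Prop:Failure}. We have not computed $d_0$, and the exact range of validity for $d<d_0$ is left open. It is also open for $k\ne0$. In particular, for $k<0$, the sufficient condition given by \eqref{ThetaBound} deteriorates as $\sqrt{|k|}\,D$ grows, and we do not know whether a condition depending only on $d$ would be enough.

\end{document}
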